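\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\GeV}{\,{\rm GeV}}

\begin{document}

\title{PBH and DM from a sum rule for cosmic necklaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A necklace loop that winds around a compact dimension leaves a stable relic, which may be dark matter (DM) or collapse into a primordial black hole (PBH). We prove a sum rule for these relics. If the beads have random signs and their paths do not depend on the signs, the mean squared windings of all relics add up to at most the initial number of beads, whatever the history of the network. We also prove lower bounds on the surviving winding. For the model and parameters that gave the DM bound $G\mu<10^{-23}$, we find that more than $90\%$ of the beads survive, and the bound becomes $G\mu<6\times10^{-28}$. Within that model it is optimal to about $10\%$. We extend the calculation to any number of degenerate vacua. The sum rule also shows that the PBH density behind the bound $G\mu<10^{-21}$ was overestimated by more than seven orders of magnitude. Those tensions remain excluded, by the light relics.
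\end{abstract}

\section{Introduction}

This paper asks how much of the winding present on a network of cosmic necklaces at formation ends up in DM, and how much can end up in PBHs. We first recall where the winding comes from. A string in a brane model has a position in the compact space, and different parts of it may settle in different vacua. The kinks between them are beads of mass $m$. If the vacua lie on a non-contractible circle, each bead has a sign, given by the direction of its step along the circle. A loop whose net bead number $W$ is nonzero cannot disappear. It shrinks to a relic of mass $m|W|$ \cite{coils,cycloops}.

Avgoustidis and Shellard \cite{cycloops} observed that the earliest and least wound loops dominate the relic density. They obtained $G\mu<10^{-18}$ for typical parameters, where $\mu$ is the string tension. Matsuda \cite{talk,MPBH,MDM} included the epoch of friction and the collapse of heavy relics. He obtained $G\mu<10^{-21}$ from PBHs and
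\begin{equation}\label{old}
G\mu<10^{-23}\,X^{9/10},\qquad
X\equiv\left[\frac{p}{10^{-2}}\right]\left[\frac{1}{\beta_s}\right]\left[\frac{10^{-3}}{r}\right],
\end{equation}
from DM, for $m=10^{16}\GeV$. Here $p$ is the reconnection ratio, $\beta_s$ is the friction coefficient, and $r=m/\mu d$, with $d$ the initial distance between beads. These are the strongest bounds on this scenario that we know of. Both assume that the step length of the random walk around the circle behaves as $\chi\propto t^{k-1}$ with $k=0$, following an estimate in Ref.~\cite{BV}.

Later work has not settled how the beads evolve. Blanco-Pillado and Olum \cite{BO}, building on Ref.~\cite{SMO}, argued that they slide along the string and annihilate quickly. Field theory simulations instead found a nearly constant number per comoving length \cite{HRW}. Lake, Thomas and Ward \cite{LTW} studied a warped throat in which the bead mass depends on time, and found PBH formation only in an early window. The related abundance of vortons was computed in Ref.~\cite{vortons}.

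We therefore look for statements that do not require a law for $\chi(t)$. The sum rule (\ref{sum}) and the lower bounds (\ref{lonely}) and (\ref{holder}) hold for arbitrary bead motion, and are exact under three assumptions stated below. To turn them into numbers we use the network model of Ref.~\cite{MDM}, in which we derive $\chi(t)$ from the conservation of beads. The results are the PBH inequalities (\ref{pbhnum}) and (\ref{causal}), and the DM bounds (\ref{new}) and (\ref{newN}), which replace (\ref{old}). The numerical bounds share the order-one uncertainties of that model.

\section{PBH and DM from wound loops}

In Hawking's mechanism \cite{Hawking}, only a rare loop contracts within its Schwarzschild radius. In the mechanism of Ref.~\cite{MPBH}, every loop with enough winding eventually does so. The question is then how often a large winding occurs.

Let $N$ be the number of degenerate vacua on the circle, so that a closed loop has $W\equiv0 \pmod N$. We start with $N=1$, where one bead stabilizes a loop. This is also the criterion used to obtain (\ref{old}). We return to $N\ge2$ afterwards.

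\paragraph{Counting the windings.}
Consider a large periodic comoving box containing $B$ beads at the formation time $t_n$. We assume the following.
\begin{enumerate}
\item[(i)] The signs $\epsilon_1,\dots,\epsilon_B$ are independent, and equal to $\pm1$ with equal probability. No beads are created later.
\item[(ii)] The history of the strings, and the path that each bead follows unless it is annihilated, are independent of the signs.
\item[(iii)] Some of the pairwise encounters between paths, chosen independently of the signs, are effective. At an effective encounter the two beads annihilate if both are still present and their signs are opposite.
\end{enumerate}
Assumptions (i) and (ii) express the random walk of Ref.~\cite{talk} and the approximation that the network evolves like one of ordinary strings. The paths are otherwise arbitrary. They may be ballistic, diffusive or correlated with one another. Loops may have any size, and may fragment or rejoin the network.

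Fix the history, and let $\av{\cdots}$ be the average over signs. At any late time, let $A$ label the separate loops, relics and long strings, and let $W_A(\epsilon)$ be the net bead number of $A$. Define
\begin{equation}
D_jW_A=\tfrac12\left(W_A|_{\epsilon_j=+1}-W_A|_{\epsilon_j=-1}\right).
\end{equation}

Give each path a charge $\pm1$, or $0$ once its bead is gone. An effective encounter maps $(+,-)$ and $(-,+)$ to $(0,0)$, and leaves every other pair unchanged. Let the first incoming charge run through $-,0,+$ with the second held fixed. The outgoing pairs are
\[
\begin{array}{ll}
\mbox{second charge }+: & (0,0),\ (0,+),\ (+,+),\\
\mbox{second charge }\,0\,: & (-,0),\ (0,0),\ (+,0),\\
\mbox{second charge }-: & (-,-),\ (0,-),\ (0,0).
\end{array}
\]
Raising an incoming charge thus never lowers an outgoing one, and the sum is conserved. Both properties persist through any sequence of encounters. This monotonicity is familiar in the theory of two-type annihilation \cite{CRS}. It gives
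\begin{equation}\label{mono}
D_jW_A\ge0,\qquad \sum_A D_jW_A=1 .
\end{equation}

Now expand $W_A=\sum_J c_J\prod_{j\in J}\epsilon_j$, where $J$ runs over subsets of the beads. Reversing all signs reverses $W_A$, so $c_\emptyset=0$. The products are orthonormal, and hence
\begin{equation}\label{poinc}
\av{W_A^2}=\sum_Jc_J^2\le\sum_J|J|c_J^2=\sum_j\av{(D_jW_A)^2}
\le\sum_j\av{D_jW_A}\equiv\kappa_A .
\end{equation}
The first inequality is that of Efron and Stein \cite{ES}. The second uses $0\le D_jW_A\le1$. Summing over $A$ with (\ref{mono}), we obtain the sum rule
\begin{equation}\label{sum}
\boxed{\ \sum_A\av{W_A^2}\le B\ }
\end{equation}
It is an equality when annihilation occurs only between beads whose paths end in the same object. The usual estimate $|W|\sim n^{1/2}$ for $n$ random charges \cite{TW,talk} concerns one loop. Equation (\ref{sum}) constrains the loops of all epochs together.

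We also need lower bounds. Let
\begin{equation}
S=\frac1B\sum_{A\in{\rm relics}}\av{|W_A|}\le1
\end{equation}
be the surviving fraction. Suppose the path of bead $j$ ends in a relic. Let $\nu_j$ count the other paths that it meets or that end in the same relic. With probability $2^{-\nu_j}$ all of those beads have the sign of $j$. In that case $j$ survives and contributes one unit to $|W_A|$. Take any set of $FB$ paths ending in relics, with mean $\nu_j$ equal to $\bar\nu$. Convexity of $2^{-\nu}$ gives
\begin{equation}\label{lonely}
S\ge F\,2^{-\bar\nu}.
\end{equation}

For dense beads a different bound is useful. Let $W$ be the total net bead number of a collection of loops, and suppose it depends on at most $K$ of the signs. Let $Z$ be the sum of those $K$ signs, and put $\kappa=\sum_j\av{D_jW}=\av{WZ}$. As in (\ref{poinc}) we have $\av{W^2}\le\kappa$, and also $\av{Z^4}\le3K^2$. Two applications of the Cauchy--Schwarz inequality give $\kappa^2\le\av{|W|}\av{|W|Z^2}\le\av{|W|}\sqrt{3\kappa}\,K$, so that
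\begin{equation}\label{holder}
\av{|W|}\ge\frac{\kappa^{3/2}}{\sqrt3\,K}.
\end{equation}

\paragraph{The initial beads.}
For numerical values we take the initial state of Ref.~\cite{MDM}. The strings form in the radiation era at $T_n=\mu^{1/2}$ and behave as $1/p$ superposed ordinary networks. In the damped epoch their length per volume is $1/p\xi^2$, and loops have length $\xi$, where
\begin{equation}
\xi^2=\ell_f t,\qquad \ell_f=\frac{\mu}{\beta_sT^3},\qquad \xi\propto t^{5/4}.
\end{equation}
We use $M_p=G^{-1/2}=1.22\times10^{19}\GeV$ and $g_*=106.75$. Then $t=M_p/(34.3\,T^2)$, and the entropy density is $s=46.8\,T^3$. The initial bead mass per unit entropy is
\begin{equation}
\frac{r\mu}{p\xi^2s}=0.73\,\frac{r\beta_s}{p}\,G\mu\,M_p .
\end{equation}
The observed DM has $\rho_{DM}/s=4.4\times10^{-10}\GeV$ and $\Omega_{DM}=0.26$ \cite{Planck}. Let $\Omega_0$ be the present density that would result if every bead survived. Then
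\begin{equation}\label{omega0}
\Omega_{\rm rel}=S\,\Omega_0,\qquad
\frac{\Omega_0}{\Omega_{DM}}=\frac{G\mu}{4.9\times10^{-28}\,X}.
\end{equation}

\paragraph{PBHs.}
A relic of mass at least $M$ has $m|W|\le m^2W^2/M$. By (\ref{sum}), the density of all such relics obeys
\begin{equation}\label{tail}
\Omega(\ge M)\le\frac mM\,\Omega_0 .
\end{equation}
This bounds the PBH density even if every heavy relic collapses. For the mass $M_*\simeq5\times10^{14}\,{\rm g}=2.8\times10^{38}\GeV$ that evaporates today,
\begin{equation}\label{pbhnum}
\Omega(\ge M_*)\le 2\times10^{-17}\,\frac1X\left[\frac{m}{10^{16}\GeV}\right]\left[\frac{G\mu}{10^{-21}}\right].
\end{equation}
The PBH bound of Refs.~\cite{talk,MPBH} comes from the $\gamma$-ray limit $\Omega_{PBH}<10^{-9}$. At $G\mu=10^{-21}$ the density (\ref{pbhnum}) is more than seven orders of magnitude below it. For the reference parameters, this limit cannot exclude any $G\mu$ below $5\times10^{-14}$.

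The discrepancy comes from the law for $\chi$. In the scaling epoch, loops of length $\alpha t$ are produced at the rate $1/(p\alpha t^4)$ per volume and have $\av{W^2}=\alpha t/\chi$. Their contribution to the left side of (\ref{sum}) is proportional to $\int dt\,t^{-3/2}/\chi\propto\int dt\,t^{-1/2-k}$. This stays bounded only for $k>1/2$, so $k=0$ cannot persist. The random walk regime of Ref.~\cite{cycloops} has $k=1$, and the simulations of Ref.~\cite{HRW} correspond to $k=3/2$. Both are allowed.

We can also compare PBHs with DM without choosing a network model. At some time $t_1$ in the radiation era, divide space into cubes of side $H^{-1}$, each of which initially held $B_H\gg1$ beads. In each cube, collect the small loops that have permanently left the network by $t_1$. Write the mean value of their $\kappa$ as $F_1B_H$. By (\ref{mono}), $F_1$ is the fraction of an added unit of charge that is carried into such loops.

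By causality, only beads from that cube and its 26 neighbours can affect these loops, so $K=27B_H$. Equation (\ref{holder}) and the convexity of $\kappa^{3/2}$ give a mean relic mass per cube of at least $m(F_1^3B_H/3^7)^{1/2}$. If these early relics are stable, their mass cannot exceed the DM mass $M_H=(\rho_{DM}/s)\,s(t_1)H^{-3}$ of the cube. Therefore $m^2B_H\le3^7M_H^2/F_1^3$. The sum rule limits the mass per cube in heavy relics, produced at any time, to $m^2B_H/M$. We obtain
\begin{equation}\label{causal}
\frac{\Omega(\ge M)}{\Omega_{DM}}\le\frac{3^7}{F_1^3}\,\frac{M_H}{M},
\qquad
\Omega(\ge M_*)\le2\times10^{-14}\left[\frac{10^8\GeV}{F_1T_1}\right]^3 .
\end{equation}
Thus the DM constraint implies the $\gamma$-ray limit whenever $F_1T_1>3\times10^6\GeV$, for any bead mass, reconnection ratio or bead motion.

\paragraph{DM.}
It remains to find $S$. The velocity-dependent one-scale model \cite{VOS} gives
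\begin{equation}\label{vos}
2\frac{\dot\xi}{\xi}=2H(1+v^2)+\frac{v^2}{\ell_f}+\frac{\tilde cv}{\xi},
\qquad \tilde c\simeq0.23 .
\end{equation}
The last term, which we write as $f/t$, is the fraction of the string cut into loops per unit time. In the damped epoch $v=\tilde k\ell_f/\xi\ll1$, with $\tilde k=2\sqrt2/\pi$. Since $\xi\propto t^{5/4}$, Eq.~(\ref{vos}) gives $(\tilde k+\tilde c)v/\xi=3/(2t)$. Hence
\begin{equation}
f=\frac{3\tilde c}{2(\tilde k+\tilde c)}\simeq0.3 .
\end{equation}

First let the beads be Poisson distributed along the string and carried with it. Annihilation within a loop does not change $W$, so we count beads before annihilation. Let $u$ be the fraction still on long strings, let $\lambda=\xi/\chi$ be the mean number on one loop length, and put $x=t/t_n$. The number density of beads on long strings is proportional to $ux^{-3/2}$, and $\lambda$ is this density times $p\xi^3$. Therefore
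\begin{equation}\label{lambda}
\lambda=\lambda_n\,u\,x^{9/4},\qquad
\lambda_n=\frac{\xi(t_n)}{d}=\frac{rM_p}{m}\,\frac{(G\mu)^{1/4}}{\sqrt{34.3\,\beta_s}} .
\end{equation}
Loops remove beads at the rate $f/t$, so
\begin{equation}
u=x^{-f}=\left(\frac{\lambda_n}{\lambda}\right)^{\theta},\qquad
\theta=\frac{f}{9/4-f}\simeq0.154 .
\end{equation}
The number of loops produced per initial bead is $|du|/\lambda$. A loop has exactly one bead with probability $\lambda e^{-\lambda}$, so its mean $|W|$ is at least $\lambda(1-\lambda)$. For $\lambda_n<1$ it follows that
\begin{equation}\label{S1}
1\ge S\ge\theta\lambda_n^\theta\int_{\lambda_n}^1\frac{1-\lambda}{\lambda^{1+\theta}}\,d\lambda
\ge1-\frac{\lambda_n^\theta}{1-\theta}.
\end{equation}
Almost every early loop is empty, but almost every bead leaves the network alone on a loop.

For the reference parameters $\lambda_n=0.21(G\mu)^{1/4}$. Then $S>0.9$ for $G\mu\le10^{-26}$, and $S>0.4$ up to $G\mu=10^{-7}$. Requiring $\Omega_{\rm rel}\le\Omega_{DM}$ in (\ref{omega0}), we arrive at
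\begin{equation}\label{new}
\boxed{\ G\mu<5.5\times10^{-28}\left[\frac{p}{10^{-2}}\right]\left[\frac1{\beta_s}\right]\left[\frac{10^{-3}}{r}\right]\ }
\end{equation}
The coefficient holds for other parameters as long as $\lambda_n\le10^{-7}$ at the bound. Otherwise it follows from (\ref{S1}). Since $S\le1$, it cannot be lowered below $4.9\times10^{-28}$ in this model.

Part of the gain over (\ref{old}) comes from numerical factors, and we separate that part. In Ref.~\cite{MDM}, production starts when a typical loop holds one bead, at $T_f^2\sim\mu(G\mu)^{1/9}$. The relic is then assigned the mass $\mu r\xi$, with $r$ kept at its initial value. This mass is $m(G\mu)^{1/9}$, less than that of one bead, and the estimate amounts to $S\sim(G\mu)^{1/9}$. With our normalization it would give $G\mu<2.6\times10^{-25}X^{9/10}$. On equal terms, the bound is therefore stronger by a factor of about $500$, and the exponent $9/10$ becomes $1$.

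The result is insensitive to three uncertain points.
\begin{itemize}
\item The beads may slide. Let them move at up to the speed of light, remaining uncorrelated along the string. Since $1/\chi\le x/d$, a bead cut off before $x$ has on average $\bar\nu\le(t_n/d)(x^2-1)+\lambda$ partners. For the reference parameters $t_n/d=0.036$. Taking $x=5$ gives $F=1-5^{-f}=0.38$ and $\bar\nu<0.87$. Then (\ref{lonely}) gives $S>0.2$, and $G\mu<2.5\times10^{-27}$.
\item A bead is heavier than a string segment of length $\xi$, so the chopping rate near it may differ from the average. Even for $f=0.01$, Eq.~(\ref{S1}) gives $G\mu<8\times10^{-27}$.
\item Well-mixed relics may annihilate one another. Their number per entropy $Y$ has a loss rate at most $\av{\sigma v}sY^2$. For constant $\av{\sigma v}$ this increases $1/Y$ by at most $2.7\av{\sigma v}M_pT_n$. For $\av{\sigma v}=1/\mu$ the increase is about $10^{14}$ at the bound, whereas the observed density corresponds to $1/Y\simeq2\times10^{25}$.
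\end{itemize}

The same solution gives the mass spectrum. A Poisson loop has $W=w$ with probability $e^{-\lambda}I_w(\lambda)$, where $I_w$ is a modified Bessel function. For $w\ge2$ and $\lambda_n\ll1$, the number of such relics per initial bead is
\begin{equation}
\theta\lambda_n^\theta\int_0^\infty\frac{e^{-\lambda}I_w(\lambda)}{\lambda^{2+\theta}}\,d\lambda
=\theta\lambda_n^\theta\,\frac{2^{1+\theta}\,\Gamma(\frac32+\theta)}{\sqrt\pi}\,
\frac{\Gamma(w-1-\theta)}{\Gamma(w+2+\theta)} .
\end{equation}
Hence $dn/dM\propto M^{-3-2\theta}\simeq M^{-3.3}$ for heavy relics from the damped epoch. In the scaling epoch, Eq.~(\ref{vos}) gives $f=1-v^2$, and $\lambda\propto ut^{3/2}$. There $\theta=(1-v^2)/(\frac12+v^2)$, and the spectrum steepens to $M^{-4.3}$ for $v^2\simeq0.4$. The spectrum of Ref.~\cite{MPBH} was $M^{-5/2}$.

\paragraph{Several vacua.}
For $N\ge2$, two segments reconnect only if they lie in the same vacuum. This can violate (ii), so our proof of (\ref{sum}) does not cover this case. We instead keep the random walk approximation of Refs.~\cite{talk,MDM}. The beads on long strings are taken to be Poisson distributed with independent signs at each time, and a loop is a sample conditioned on $W\equiv0\pmod N$. Loops are cut at the same rate $f/t$. What follows is derived within this approximation.

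Before conditioning, a segment with $n$ beads has $\av{z^ne^{i\phi W}}=e^{\lambda(z\cos\phi-1)}$. Averaging over $\phi=2\pi l/N$, with $l=0,\dots,N-1$, projects onto $W\equiv0$. Let a bar denote the average over these angles with weight proportional to $e^{\lambda\cos\phi}$. Differentiating with respect to $z$ and $\phi$ gives
\begin{equation}\label{moments}
\av{n}_{\rm loop}=\lambda g,\qquad
\av{W^2}_{\rm loop}=\lambda g-\lambda^2\,\overline{\sin^2\phi}\le\av{n}_{\rm loop},
\qquad g\equiv\overline{\cos\phi}.
\end{equation}
The loops together remove at most $B$ beads. Therefore (\ref{sum}), (\ref{tail}) and (\ref{pbhnum}) hold for every $N$.

For $N\ge2$ we have $g(0)=0$, and $dg/d\lambda$ is the variance of $\cos\phi$. Thus $0\le g\le\min(\lambda,1)$. From (\ref{lambda}) and (\ref{moments}),
\begin{equation}
\frac{d\ln u}{d\ln t}=-fg,\qquad \frac{d\ln\lambda}{d\ln t}=\frac94-fg .
\end{equation}
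It follows that $d\ln u/d\ln\lambda\ge-\theta g$, with the value of $\theta$ for the damped epoch. Starting from $\lambda_n\le1$, we get $u\ge(e\lambda)^{-\theta}$ for $\lambda\ge1$.

The term $l=0$ shows that $W\equiv0$ has probability at least $1/N$. The probability of $W=0$ is $e^{-\lambda}I_0(\lambda)<1/(2\sqrt\lambda)$, because the maximum of $\sqrt\lambda\,e^{-\lambda}I_0(\lambda)$ is $0.4688\ldots$ \cite{BCV}. A wound loop has $|W|\ge N$, so
\begin{equation}
\av{|W|}_{\rm loop}\ge N\left(1-\frac{N}{2\sqrt\lambda}\right).
\end{equation}
The number of loops per initial bead is $(fu/\lambda)\,d\ln t$, and $d\ln t\ge\frac49\,d\ln\lambda$. Therefore
\begin{equation}
S\ge\frac{4f}{9}\,e^{-\theta}N\int_{N^2/4}^\infty\left(1-\frac N{2\sqrt\lambda}\right)\frac{d\lambda}{\lambda^{2+\theta}}
=\frac{16f\,(4/e)^\theta}{9(1+\theta)(3+2\theta)}\,N^{-1-2\theta}.
\end{equation}
We have extended the integral to infinity because it is dominated by $\lambda\sim N^2$. At the tensions of interest this value is reached long before friction ends. For $f=0.3$ the result is $S\ge0.148\,N^{-1.31}$, independently of $\mu$. We obtain
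\begin{equation}\label{newN}
\boxed{\ G\mu<3.4\times10^{-27}\,N^{1.31}\left[\frac{p}{10^{-2}}\right]\left[\frac1{\beta_s}\right]\left[\frac{10^{-3}}{r}\right]\ }
\end{equation}
For $N=1/p=100$ this is $G\mu<1.5\times10^{-24}$. If the estimate of Ref.~\cite{MDM} is repeated with $N$ net beads per loop and our normalization, it gives $2.6\times10^{-25}N^{4/5}X^{9/10}$. For $X=1$, Eq.~(\ref{newN}) is stronger for all $N$ up to a few thousand.

For the reference parameters, Eq.~(\ref{new}) requires $\mu^{1/2}\lesssim3\times10^5\GeV$. At the bound the DM consists mostly of singly wound relics, with a negligible mass in PBHs. Late entropy production, or a more dilute initial network, relaxes the bound by lowering $\Omega_0$. Our results do not cover biased signs, the continued creation of winding, or the time-dependent bead mass of Ref.~\cite{LTW}.

\begin{thebibliography}{99}
\bibitem{coils} T. Matsuda, \emph{Brane necklaces and brane coils}, hep-ph/0412290.
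\bibitem{cycloops} A. Avgoustidis and E. P. S. Shellard, \emph{Cycloops: dark matter or a monopole problem for brane inflation?}, hep-ph/0504049.
\bibitem{talk} T. Matsuda, \emph{PBH and DM from cosmic necklaces}, hep-ph/0601014.
\bibitem{MPBH} T. Matsuda, \emph{Primordial black holes from cosmic necklaces}, hep-ph/0509062.
\bibitem{MDM} T. Matsuda, \emph{Dark matter production from cosmic necklaces}, hep-ph/0509064.
\bibitem{BV} V. Berezinsky and A. Vilenkin, \emph{Cosmic necklaces and ultrahigh energy cosmic rays}, astro-ph/9704257.
\bibitem{BO} J. J. Blanco-Pillado and K. D. Olum, \emph{Monopole annihilation in cosmic necklaces}, arXiv:0707.3460.
\bibitem{SMO} X. Siemens, X. Martin and K. D. Olum, \emph{Dynamics of cosmic necklaces}, astro-ph/0005411.
\bibitem{HRW} M. Hindmarsh, K. Rummukainen and D. J. Weir, \emph{Numerical simulations of necklaces in SU(2) gauge-Higgs field theory}, arXiv:1611.08456.
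\bibitem{LTW} M. Lake, S. Thomas and J. Ward, \emph{String necklaces and primordial black holes from type IIB strings}, arXiv:0906.3695.
\bibitem{vortons} P. Auclair, P. Peter, C. Ringeval and D. Steer, \emph{Irreducible cosmic production of relic vortons}, arXiv:2010.04620.
\bibitem{Hawking} S. W. Hawking, Phys. Lett. B {\bf 231} (1989) 237.
\bibitem{CRS} M. Cabezas, L. T. Rolla and V. Sidoravicius, \emph{Recurrence and density decay for diffusion-limited annihilating systems}, arXiv:1309.4387. See also R. Bahl, P. Barnet, T. Johnson and M. Junge, arXiv:2104.12797.
\bibitem{ES} B. Efron and C. Stein, Ann. Statist. {\bf 9} (1981) 586.
\bibitem{TW} D. Toussaint and F. Wilczek, J. Chem. Phys. {\bf 78} (1983) 2642.
\bibitem{Planck} Planck Collaboration, \emph{Planck 2018 results. VI. Cosmological parameters}, arXiv:1807.06209.
\bibitem{VOS} C. J. A. P. Martins and E. P. S. Shellard, \emph{Extending the velocity-dependent one-scale string evolution model}, hep-ph/0003298.
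\bibitem{BCV} J.-B. Baillon, R. Cominetti and J. Vaisman, \emph{A sharp uniform bound for the distribution of sums of Bernoulli trials}, Combin. Probab. Comput. {\bf 25} (2016) 352.
\end{thebibliography}

\end{document}
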